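\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}

\begin{document}

\title[Triple points on $K3$ surfaces]{A direct construction of curves with a triple point on a general $K3$ surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(S,H)$ be a general $K3$ surface with a primitive polarization of genus $p$. We give a short proof of Galati's theorem that $|nH|$ contains irreducible curves with an ordinary triple point and prescribed $A_k$-singularities, at which the equisingular locus is regular. All the prescribed singularities come from one explicit affine curve, which is inserted by rescaling at one point of a union of two scrolls. The numerical range is slightly larger than in the original theorem, and it is optimal for $n=1$.
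\end{abstract}

\maketitle

\section{Introduction}

Let $(S,H)$ be a general complex $K3$ surface with a primitive polarization of genus $p\geq 3$, and put
$$g=p_a(nH)=\dim|nH|=n^2(p-1)+1.$$
Chen \cite{C} constructed nodal curves of every genus in $|nH|$ by letting $S$ degenerate, as in \cite{CLM}, to a union of two scrolls. Galati and Knutsen \cite{GK} extended his method to $A_k$-singularities. Galati \cite[Theorem 1.1]{G} then showed that an ordinary triple point can be imposed as well. All these results depend on the following question.

\begin{trivlist}
\item[\hspace\labelsep{\bf Problem.}]
{\em A family of smooth surfaces degenerates to $R_1\cup R_2$, with double curve $E$. Given a curve on $R_1\cup R_2$, which singularities can its points on $E$ produce on the nearby fibres?}
\end{trivlist}

In \cite{G} the triple point comes from a non-planar quadruple point. Its analytic type is found with a determinacy theorem for space curves, and its seven-dimensional versal deformation is computed. The $A_k$-singularities come from a tacnode at a second point, through the main theorem of \cite{GK}. The two versal spaces are then coupled as in \cite{CH}, and the limit curve is made rigid by passing it through a singular point of the total space, which is resolved.

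The proof below needs none of these steps. Its starting point is that the single curve
\begin{equation}\label{intro}
XY=1,\qquad Z\,\big(X+Y-P(Z)\big)=0
\end{equation}
carries the triple point and all the $A_k$-singularities at once, if $P$ is a suitable polynomial with critical values $\pm2$. In Section \ref{local} we insert such curves at points of $E$ by a change of scale. The only transversality statement required follows from the residue theorem on $\PP^1$. In Section \ref{global} we write down a limit curve which is already rigid, with the same formulas for even and odd $p$. Apart from textbook results, we use only the smoothing of the two scrolls proved in \cite{CLM}. We obtain the following.

\begin{theorem}\label{main}
Let $(S,H)$ be as above, let $n\geq1$, and assume $(p,n)\neq(3,1)$. Put
$$N=p-4\ \text{ if } n=1,\qquad N=2n\left\lfloor\tfrac{p-1}{2}\right\rfloor-1\ \text{ if } n\geq2 .$$
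Let $d_2,d_3,\dots$ be non-negative integers with $\sum_k(k-1)d_k\leq N$. Then $|nH|$ contains a reduced irreducible curve $C$ with the following properties.
\begin{itemize}
\item The singularities of $C$ are exactly one ordinary triple point, $d_k$ points of type $A_{k-1}$ for each $k\geq2$, and $g-4-\sum_k(k-1)d_k$ additional nodes.
\item The equisingular locus $ES(C)$ is regular at $[C]$, that is, $T_{[C]}ES(C)=0$.
\end{itemize}
Moreover, any set of singular points of $C$ can be smoothed while the others are preserved. The resulting curves are irreducible and are regular points of their equisingular loci.
\end{theorem}

This contains \cite[Theorem 1.1]{G}, where $\sum_k(k-1)d_k$ equals $n(p-2)-3$ for even $p$ and $n(p-1)-4$ for odd $p$. Both numbers are smaller than $N$. They are negative for $p=2$ and for $(p,n)=(3,1)$, so that nothing is claimed in those cases. For $n=1$ our bound cannot be improved (Corollary \ref{primitive}).

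Several ideas are borrowed. When $\deg P=2$, the curve \eqref{intro} is the deformation of the quadruple point found in \cite{G}. Polynomials with two critical values are used to deform tacnodes in \cite{GK}, following the use of Chebyshev polynomials by Caporaso and Harris. Inserting a model curve by rescaling is Viro's patchworking, in the form developed for singular curves by Shustin \cite{Sh} and by Shustin and Tyomkin \cite{ST}; we prove the case we need. Our limit curve is a variant of the chains of rational curves in \cite{C,GK,G}.

\section{Notation and preliminaries}\label{notation}

Let $C$ be a reduced curve on a smooth surface $S$. If $f$ is a local equation of $C$ at $v$, in coordinates $x,y$, we write $T^1_{C,v}=\OO_{S,v}/(f,f_x,f_y)$ and $T^1_C=\bigoplus_vT^1_{C,v}$. The dimension of $T^1_{C,v}$ is $k$ for an $A_k$-singularity $y^2=x^{k+1}$, and $4$ for an ordinary triple point. For $S$ projective, we call $C$ \emph{regular} if the natural map $H^0(\OO_S(C))\to T^1_C$ is onto.

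If $S$ is a $K3$ surface and $C$ has only the singularities just named, then $T_{[C]}ES(C)$ is the kernel of this map modulo the equation of $C$ \cite{DH}. So $C$ is regular exactly when $T_{[C]}ES(C)$ has the expected dimension $\dim|C|-\dim T^1_C$. We record two standard facts.

\begin{lemma}\label{persist}
Let $G_{\beta,s}$ be functions near a finite subset $\Sigma$ of a smooth surface, depending holomorphically on two sets of parameters $(\beta,s)$ near $(\beta^0,0)$. Suppose that the curve $G_{\beta^0,0}=0$ has isolated singularities at the points of $\Sigma$, and that the derivatives $\partial G/\partial\beta_j$ span its space $T^1$. Then there is a holomorphic map $\beta(s)$, with $\beta(0)=\beta^0$, such that for small $s$ the curve $G_{\beta(s),s}=0$ has exactly one singular point in a fixed neighbourhood of each point of $\Sigma$, of unchanged analytic type. The derivatives $\partial G/\partial\beta_j$ still span its space $T^1$.
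\end{lemma}

\begin{proof}
The family is induced from the semiuniversal deformations of the singularities \cite[II.1]{GLS} by a map $\chi(\beta,s)$ to $T^1$. By hypothesis $\partial\chi/\partial\beta$ is onto, so we can solve $\chi(\beta(s),s)=0$. Along this solution the family of germs is trivial. The spaces $T^1$ then form a vector bundle, and spanning is an open condition.
\end{proof}

If $C$ is regular, the map $\chi$ attached to the linear system $|C|$ is a submersion at $[C]$. Hence \emph{the singularities of a regular curve can be smoothed independently}, and by the same openness the resulting curves are regular.

\begin{lemma}\label{irreducible}
A regular ample curve $C$ on a $K3$ surface $S$ is irreducible.
\end{lemma}

\begin{proof}
Suppose $C=C'+C''$, and let $I$ be the ideal sheaf of the scheme $C'\cap C''$. A local equation $f'f''$ of $C$ lies in $I=(f',f'')$, together with its derivatives. So $H^0(\OO_S(C))\to H^0(\OO_S/I)$ is onto, and $H^1(\OO_S(C))=0$ gives $H^1(I(C))=0$. The Koszul sequence
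$$0\to\OO_S\to\OO_S(C')\oplus\OO_S(C'')\to I(C)\to0$$
now embeds $H^2(\OO_S)=\C$ in $H^2(\OO_S(C'))\oplus H^2(\OO_S(C''))=0$, a contradiction.
\end{proof}

\section{How to insert singularities along the double curve}\label{local}

We first construct the curves to be inserted. Fix $e\in\{0,1\}$ and an integer $m>e$. Give the variables $X,Y,Z$ the weights $m,m,1$, and let $V_{m,e}$ be the span of the monomials of weight less than $m+e$:
$$V_{m,0}=\langle1,Z,\dots,Z^{m-1}\rangle,\qquad V_{m,1}=\langle1,Z,\dots,Z^m,X,Y\rangle .$$
Thus $\dim V_{m,e}=m+3e$.

\begin{lemma}\label{model}
Let $k_1,\dots,k_\ell\geq2$ satisfy $\sum(k_i-1)=m-1$, with $k_1=2$ if $e=1$. There is a monic polynomial $P$ of degree $m$ such that the curve
$$M:\quad Z^e\big(X+Y-P(Z)\big)=0\quad\text{on the surface } XY=1$$
has exactly $\ell$ singular points. They have types $A_{k_1-1},\dots,A_{k_\ell-1}$, except that for $e=1$ the first is an ordinary triple point. Moreover, $V_{m,e}\to T^1_M$ is onto.
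\end{lemma}

We call $M$ a \emph{model of type $(m,e)$}.

\begin{proof}
If $m=1$, take $P=Z$. Otherwise, cover $\{1,\dots,m\}$ by intervals with $k_1,\dots,k_\ell$ elements, each beginning with the last element of the previous one. Let $\sigma_+$ permute cyclically each interval of odd index, and let $\sigma_-$ do the same for even index. These two permutations generate a transitive group. By Riemann's existence theorem there is a connected cover of $\PP^1$ of degree $m$, with monodromy $\sigma_\pm$ around $\pm2$ and no other finite branch point. If it has genus $\gamma$ and $c$ points over $\infty$, the Hurwitz formula gives $2\gamma=1-c$. So it is a polynomial $P$, whose critical points $\zeta_1,\dots,\zeta_\ell$ have local degrees $k_1,\dots,k_\ell$ and values $\pm2$. After an affine change of $Z$, we may assume that $P$ is monic and $\zeta_1=0$.

The curve $X+X^{-1}=P(Z)$ is singular exactly at the points $Z=\zeta_i$, $X=P(\zeta_i)/2=\pm1$. Near such a point $X+X^{-1}\mp2=u^2$ for a local coordinate $u$, so the equation reads $u^2=P(Z)-P(\zeta_i)$. This is an $A_{k_i-1}$-singularity, with $T^1=\C[Z]/(Z-\zeta_i)^{k_i-1}$. For $e=0$ we conclude by the Chinese remainder theorem.

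For $e=1$, the extra component $Z=0$ meets the previous curve only at its node over $\zeta_1$. There $M$ has equation $Z(u^2-\alpha Z^2+O(Z^3))=0$, with $\alpha\neq0$. This is an ordinary triple point, and its space $T^1=\C[u,Z]/(uZ,u^2-3\alpha Z^2,Z^3)$ has basis $1,Z,Z^2,u$. Hence the image of $\C[Z]$ in $T^1_M$ is the hyperplane $\C[Z]/(Z^2P')$. It is spanned by $1,\dots,Z^m$ and does not contain $X$.
\end{proof}

Now let $\X\to\Delta$ be a flat projective family of surfaces over a disc, with $\X_t$ smooth for $t\neq0$. Assume that $\X_0=R_1\cup R_2$ consists of two smooth surfaces meeting transversally along a smooth elliptic curve $E$, which is anticanonical on both. Let $f_0,\dots,f_g$ be sections of a line bundle $\mathcal L$ on $\X$ which are linearly independent on $\X_0$. Assume that $f_0$ cuts on $\X_0$ a reduced curve $C_0$, that $W=C_0\cap E$ is finite, and that $\X$ is smooth along $W$.

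\begin{definition}
A point $w\in W$ has \emph{type $(m,e)$}, where $e\in\{0,1\}$ and $m>e$, if on each $R_i$ the germ of $C_0$ at $w$ consists of a smooth branch meeting $E$ with multiplicity $m$ and, when $e=1$, a second smooth branch transverse to $E$.
\end{definition}

Fix a non-zero holomorphic $1$-form on $E$. At a point $w$ of type $(m,e)$, choose coordinates $x,y,z$ on $\X$ such that $R_1=\{y=0\}$, $R_2=\{x=0\}$, $xy=t$, and $dz$ restricts to the fixed form. If $m=1$, add to $z$ a general linear combination of $x$ and $y$. Give $x,y,z$ the weights $m,m,1$. The monomial $xy$ has weight greater than $m+e$, so the lowest part of $f_0$ can be read off on $R_1$ and $R_2$. After multiplying $x$, $y$ and the trivialization of $\mathcal L$ by constants, we get
\begin{equation}\label{normal}
xy=\gamma_wt,\qquad f_0=z^e(x+y-z^m)+(\text{terms of weight}>m+e),
\end{equation}
with $\gamma_w\in\C^*$.

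\begin{theorem}\label{insert}
Suppose that the components of $C_0$ are smooth rational curves, that the singularities of $C_0$ outside $E$ are $\delta$ nodes, and that each $w\in W$ has some type $(m_w,e_w)$. Assume also that:
\begin{itemize}
\item[1)] $\delta+\sum_{w}(m_w+3e_w-1)=g$;
\item[2)] the linear equations $\sum_w(\Gamma\cdot E)_w\,c_w=0$, one for each component $\Gamma$ of $C_0$, have no non-zero solution $(c_w)\in\C^W$.
\end{itemize}
For each $w$ choose a model $M_w$ of type $(m_w,e_w)$. Then, for small $t\neq0$, there is a regular curve in $|\mathcal L|_{\X_t}|$ whose singularities are exactly $\delta$ nodes and those of the models $M_w$.
\end{theorem}

\begin{proof}
We drop the index $w$ when no confusion can arise.

\emph{Step 1. The low-order coefficients are coordinates.} For small $a\in\C^g$ and $c\in\C^W$, put $f_a=f_0+\sum a_if_i$. Let $B_w(a,c)\in V_{m,e}$ be the part of weight less than $m+e$ of the series $f_a(x,y,z+c_w)$. For each node $v\notin E$, trivialize $\X\to\Delta$ and $\mathcal L$ near $v$, and let $b_v(a,t)$ be the value of $f_a|_{\X_t}$ at its unique critical point near $v$. We claim that
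$$(a,c,t)\longmapsto\big((B_w),(b_v),t\big)$$
is a local isomorphism at the origin. By 1), source and target have the same dimension. So let $(\dot a,\dot c,0)$ be in the kernel of the differential, and put $\dot f=\sum\dot a_if_i$. Then $\dot f$ vanishes at the nodes, and at each $w$ the series
$$\varepsilon=\dot f+\dot c_w\,\partial_zf_0$$
has only terms of weight at least $m+e$.

Let $\Gamma$ be a component of $C_0$, say on $R_1$. Since $E$ is anticanonical, $R_1$ carries a $2$-form $\Omega$ with divisor $-E$. We scale it so that $\Omega=U\,dx\wedge dz/x$ near each $w$, with $U|_E=1$. Let $\theta$ be the Poincar\'e residue of $(\dot f/f_0)\,\Omega$ along $\Gamma$. This $1$-form is holomorphic outside $E$, because $\dot f$ vanishes at the nodes. Near $w$, with a suitable sign convention,
$$\theta=-U\,\frac{\dot f}{\partial_zf_0}\,\frac{dx}{x}=U\Big(\dot c_w-\frac{\varepsilon}{\partial_zf_0}\Big)\frac{dx}{x}.$$
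The function $\varepsilon/\partial_zf_0$ on $\Gamma$ vanishes at $w$. Indeed, on the branch $x=z^m+\cdots$, the order of $\partial_zf_0$ is $m+e-1$ by \eqref{normal}, and the order of $\varepsilon$ is at least $m+e$. On the second branch, present when $e=1$, the function $x$ is a parameter; here $\partial_zf_0\equiv x$ and $\varepsilon\equiv0$ modulo $(x,z)^2$.

Thus $\theta$ has at most simple poles, with residues $(\Gamma\cdot E)_w\,\dot c_w$. The residue theorem and 2) give $\dot c=0$. Then $\theta$ is holomorphic on $\Gamma\cong\PP^1$, hence zero. So $\dot f$ vanishes on $C_0$, and is a constant multiple of $f_0$ on $\X_0$. This forces $\dot a=0$ and proves the claim.

\emph{Step 2. Rescaling.} Put $t=s^\mu$, where $\mu$ is a common multiple of the numbers $2m_w$, and choose monomials $\lambda_w(s)$ with $\lambda_w^{2m_w}=\gamma_wt$. Consider parameters $\beta=((Q_w),(b_v))\in\bigoplus_wV_{m_w,e_w}\oplus\C^\delta$ near the point $\beta^0$ given by
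$$Q_w=Z^e\big(Z^m-P_w(Z)\big),\qquad b_v=0,$$
where $P_w$ is the polynomial of $M_w$. By Step 1, for small $s$ there is a unique point $(a,c,t)$ near the origin with coordinates
$$B_w=\lambda^{m+e}\,Q_w(x/\lambda^m,\,y/\lambda^m,\,z/\lambda),\qquad b_v,\qquad t=s^\mu .$$
Only positive powers of $\lambda$ occur in $B_w$. Hence $(a,c)$ is holomorphic in $(\beta,s)$, and it vanishes when $s$ and all the $b_v$ do.

Near $w$, substitute $(x,y,z)=(\lambda^mX,\lambda^mY,c_w+\lambda Z)$. For $s\neq0$ the surface $\X_t$ becomes $XY=1$, and the curve $f_a=0$ becomes $G_w=0$, where
$$G_w=\lambda^{-m-e}f_a(\lambda^mX,\lambda^mY,c_w+\lambda Z).$$
On any bounded region $G_w$ extends holomorphically to $s=0$. When $s$ and the $b_v$ vanish, \eqref{normal} gives
$$G_w=Z^e(X+Y-Z^m)+Q_w,$$
which at $\beta^0$ is the equation of $M_w$.

We apply Lemma \ref{persist} to the functions $G_w$ near the singular points of the models, together with $f_a|_{\X_t}$ near the nodes $v$. At $(\beta^0,0)$, the derivatives with respect to the $Q_w$ span $\bigoplus_wT^1_{M_w}$, by Lemma \ref{model}, and are zero near the nodes. The derivatives with respect to the $b_v$ map onto $\bigoplus_vT^1_{C_0,v}$. So the lemma applies. It yields $\beta(s)$, and hence curves $C_s\subset\X_t$ tending to $C_0$ which have all the required singularities.

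\emph{Step 3. There are no other singularities.} Suppose that the curves $C_s$ have further singular points for a sequence of non-zero $s\to0$. We pass to subsequences freely. The points converge to a point of $C_0$. Outside $E$ the limit can be neither a smooth point nor, by Lemma \ref{persist}, a node. So it is some $w\in W$. At our points put
$$\rho=\max\big(|x|^{1/m},\,|y|^{1/m},\,|z-c_w|\big),$$
so that $\rho\to0$. If $\rho/|\lambda|$ is bounded, the points converge in the coordinates $X,Y,Z$ to a singular point of $M_w$, which Lemma \ref{persist} excludes. If $\lambda/\rho\to0$, we rescale by $\rho$ in place of $\lambda$. The two equations of $C_s$ then converge, uniformly on compact sets, to
$$XY=0,\qquad Z^e(X+Y-Z^m)=0 .$$
The points converge to a non-zero solution at which the Jacobian matrix has rank less than two. But this curve is smooth away from the origin.

\emph{Step 4. Regularity.} Fix $s\neq0$. By Lemma \ref{persist} and Step 3, the derivatives with respect to $\beta$ span $T^1_{C_s}$. Such a derivative equals $\dot f$ near the nodes and $\lambda^{-m-e}(\dot f+\dot c_w\partial_zf_a)$ near $w$, for one global section $\dot f=\sum\dot a_if_i$. The field $\partial_z$ is tangent to $\X_t$, so $\partial_zf_a$ is zero in $T^1_{C_s}$. The non-zero factors $\lambda^{-m-e}$ do not affect surjectivity. Hence global sections span $T^1_{C_s}$.
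\end{proof}

\section{Curves with a triple point on a general $K3$ surface}\label{global}

We begin with the degeneration. Let $E$ be an elliptic curve, embedded in $\PP^p$ by a general line bundle $H$ of degree $p+1$. Let $F_1,F_2$ be line bundles of degree two whose difference is not torsion. The lines spanned by the divisors of $|F_i|$ sweep out a smooth rational normal scroll $R_i$ of degree $p-1$. We also write $F_i$ for the class of these lines, which we call the fibres of $R_i$. The following facts are in \cite[Lemma 1, Corollary 1, Theorems 1 and 2]{CLM}.
\begin{itemize}
\item The scrolls meet transversally along $E$, which is anticanonical on both.
\item The union $R=R_1\cup R_2$ is a smooth point of the Hilbert scheme. It lies on the component $\mathcal U_p$ whose general point is a general primitively polarized $K3$ surface of genus $p$.
\item The sheaf $T^1_R$ is a line bundle of degree $16$ on $E$, and $H^0(N_{R|\PP^p})\to H^0(T^1_R)$ is onto.
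\end{itemize}
Since $T^1_R$ has no base points, a general arc in $\mathcal U_p$ through $[R]$ gives a smoothing $\X\to\Delta$ whose total space is smooth along any given finite subset of $E$. Moreover, the sequence
$$0\to\omega_{R_2}(nH)\to\OO_R(nH)\to\OO_{R_1}(nH)\to0$$
shows that $\OO_R(nH)$ has no higher cohomology. So its sections form a space of dimension $g+1$, and they extend to $\X$.

We now define the limit curve. Put $h=\lfloor(p-1)/2\rfloor$ and $m=N+2$. Write $nH=L_i+\nu D_i$ on $R_i$, and define $\kappa\in\{1,2\}$, according to the table
$$
\begin{array}{c|ccccc}
 & D_i & L_i & \nu & \kappa & m\\ \hline
n=1 & F_i & H-F_i & 1 & 1 & p-2\\
n\geq2 & H-hF_i & D_i+nhF_i & n-1 & p-2h & 2nh+1
\end{array}
$$
In both cases $D_i\cdot E=1+\kappa$ and $L_i\cdot E=m+\kappa$.

Restriction identifies $|D_i|$ and $|L_i|$ with complete linear series on $E$. For $F_i$ this is the definition. Each of the other classes $B$ has $B\cdot F_i=1$, so $B-E$ has degree $-1$ on the fibres and no cohomology. A member of such a system $|B|$ is a smooth rational curve unless it contains a fibre, in which case its trace on $E$ contains a divisor of $|F_i|$.

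Choose $q\in E$ with $(m-1)[q]\sim L_2-D_1$ on $E$, and take $q$ as the origin of the group law. (Brackets distinguish divisors from sums in the group.) Choose $r_0$ and $\tau$ with $[q]+\kappa[r_0]\sim D_1$ and $\kappa\tau=D_2-D_1$. Put
$$r_j=r_0+j\tau\quad(0\leq j\leq\nu),\qquad q_j=-(j-1)\kappa\tau\quad(1\leq j\leq\nu),$$
so that $q_1=q$. On $E$ we have $L_1-L_2=\nu(D_2-D_1)$. Hence there are unique curves $D_i^j\in|D_i|$, for $1\leq j\leq\nu$, and $\Lambda_i\in|L_i|$ with
\begin{equation}\label{traces}
\begin{aligned}
D_1^j|_E&=[q_j]+\kappa[r_{j-1}],&\qquad \Lambda_1|_E&=m[q]+\kappa[r_\nu],\\
D_2^j|_E&=[q_j]+\kappa[r_j],& \Lambda_2|_E&=m[q]+\kappa[r_0].
\end{aligned}
\end{equation}
The two curves $\Lambda_i+\sum_jD_i^j$ have the same trace on $E$. So they glue to a curve $C_0\in|\OO_R(nH)|$.

\begin{lemma}\label{limit}
For general $H$, the points $q_1,\dots,q_\nu,r_0,\dots,r_\nu$ are distinct, the curves $\Lambda_i$ and $D_i^j$ are smooth and rational, and $C_0$ has only nodes outside $E$.
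\end{lemma}

\begin{proof}
Let $n=1$. Then $(p-3)[q]\sim H-F_1-F_2$, so $q$ is a general point of $E$. The two fibres through $q$ cut $[q]+[r_0]$ and $[q]+[r_1]$. So $q,r_0,r_1$ are distinct, and by \eqref{traces} the curve $\Lambda_i$ contains no fibre. As $L_i\cdot D_i=1$, it meets $D_i^1$ only at $q$.

Let $n\geq2$. The classes $L_2-D_1=hF_1+(n-1)hF_2$ and $D_2-D_1=h(F_1-F_2)$ do not involve $H$. We may therefore keep $q$, $\tau$ and the $q_j$ fixed, and vary $H$ by varying $r_0\in E$. The point $\tau$ is not torsion. Identifying a divisor class with the sum of its points, we have
\begin{equation}\label{F}
nhF_1=(n-1)\kappa\tau,\qquad nhF_2=-\kappa\tau .
\end{equation}
In particular $2[q]\not\sim F_i$. So, for general $r_0$, the points are distinct and no trace in \eqref{traces} contains a divisor of $|F_i|$. This proves the first two assertions.

If $\kappa=1$, then $D_i^2=0$ and the curves $D_i^j$ on $R_i$ are disjoint. If $\kappa=2$, then $|D_i|$ embeds $E$ as a plane cubic, $R_i$ is the blow-up of the plane at the point $D_i-F_i$ of $E$, and the $D_i^j$ are pull-backs of tangent lines. Two things remain to be checked.

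\emph{The curves $\Lambda_i$ and $D_i^j$ are transverse outside $E$.} Let $\iota$ be the involution of $E$ defined by $|F_i|$. Let $\eta$ be a rational function on $R_i$ whose divisor is $\Lambda_i-D_i^j$ plus a combination of fibres. The function
$$\phi(z)=\eta(z)/\eta(\iota z)$$
on $E$ does not depend on the choice of $\eta$: it is a cross-ratio on the fibre through $z$. It varies holomorphically with $r_0$, and its divisor is $(1-\iota)(\Lambda_i-D_i^j)|_E$.

Suppose that the two curves are tangent at a point outside $E$. Take a base coordinate $\xi$ and a general affine fibre coordinate $u$ centred at that point. The curves are graphs $u=l(\xi)$ and $u=d(\xi)$ with $l-d=O(\xi^2)$, and we may take $\eta=(u-l)/(u-d)$. Then $\eta=1+O(\xi^2)$ near the points of $E$ on the fibre $\xi=0$. So $1$ is a critical value of $\phi$.

Assume that this happens for general $r_0$, at a critical point $z(r_0)$, which we may take to be locally holomorphic in $r_0$. Consider the elliptic function $\psi=\partial\log\phi/\partial r_0$. Its poles are simple, and they are the zeros and poles of $\phi$ which move with $r_0$. By \eqref{traces} there are exactly four of these. Since $\psi\circ\iota=-\psi$, the zeros of $\psi$ are the four fixed points of $\iota$, and they are simple. Differentiating $\phi(z(r_0))=1$ gives $\psi(z(r_0))=0$. Hence $z(r_0)$ is a fixed point $z_0$ of $\iota$, independent of $r_0$. Differentiating $\partial_z\log\phi(z_0)=0$ with respect to $r_0$ now shows that $z_0$ is a double zero of $\psi$, a contradiction.

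\emph{No three of the curves on $R_i$ have a common point.} We may assume $\kappa=2$. Two of the three curves are $D_i^j$ and $D_i^{j'}$ with $j<j'$, tangent to $E$ at $r$ and $r'$, say. The plane description makes sense for every $r_0\in E$, and having a common point is a closed condition. So it suffices to test one value of $r_0$. Choose it so that $r=q_{j'}$; then $r'\in\mathbb Z\tau$. The two lines are distinct and meet at $q_{j'}$. This is not the centre of the blow-up: otherwise $F_i=2r'$, and by \eqref{F} the number $nh$ would divide $n-1$ or $1$. By \eqref{traces}, the third curve does not pass through $q_{j'}=r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Counting some of the additional nodes in $d_2$, we may assume that $\sum_k(k-1)d_k=N$. Take $C_0$ as in Lemma \ref{limit}, and a smoothing $\X$ of $R$ which is smooth along $C_0\cap E$. The point $q$ has type $(m,1)$, the points $r_j$ have type $(\kappa,0)$, and $q_2,\dots,q_\nu$ have type $(1,0)$. We check the two hypotheses of Theorem \ref{insert}.

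By adjunction, $L_i^2=m+\kappa-2$ and $D_i^2=\kappa-1$. On each $R_i$ the components of $C_0$ meet transversally, at the nodes and once at $q$. Expanding $(\Lambda_i+\sum_jD_i^j)^2=g-1$, we find that the total number of nodes outside $E$ is
$$\delta=(g-1)-L_i^2-\nu D_i^2-2=g-(m+2)-(\nu+1)(\kappa-1).$$
This is hypothesis 1). In hypothesis 2), the equations of $\Lambda_2$ and $D_1^1$ are
$$m\,c_q+\kappa\,c_{r_0}=0,\qquad c_q+\kappa\,c_{r_0}=0 .$$
As $m\geq2$, they give $c_q=c_{r_0}=0$. The remaining unknowns vanish one after another, by the equations of the curves $D_i^j$ along the chain $q_1,r_1,q_2,r_2,\dots,q_\nu,r_\nu$.

At $q$ we choose the model whose list $k_1,\dots,k_\ell$ consists of $k_1=2$ followed by $d_k$ copies of each $k$. This is allowed, since $1+N=m-1$. The model at each $r_j$ has $\kappa-1$ nodes, and the other models are smooth. Theorem \ref{insert} gives a regular curve in $|nH|$ on the $K3$ surface $\X_t$. It has an ordinary triple point, $d_k$ points of type $A_{k-1}$ for each $k$, and
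$$\delta+(\nu+1)(\kappa-1)=g-4-N$$
additional nodes, and it is smooth elsewhere.

Apply Lemma \ref{persist} once more, with $\beta$ varying in the linear system and $s$ in $\mathcal U_p$. It shows that all surfaces in an analytic neighbourhood of $[\X_t]$ carry a regular curve with these singularities. The surfaces with this property form a constructible subset of the irreducible variety $\mathcal U_p$. So the general $(S,H)$ carries such a curve $C$.

Since $C$ is regular and $\dim T^1_C=g=\dim|nH|$, we have $T_{[C]}ES(C)=0$. By Section \ref{notation}, the singularities of $C$ can be smoothed independently, and the resulting curves are regular. All these curves are irreducible by Lemma \ref{irreducible}.
\end{proof}

Taking all $d_k=0$ and smoothing some of the $g-4$ nodes, we obtain the following.

\begin{corollary}
Let $(p,n)\neq(3,1)$. Every integer between $1$ and $p_a(nH)-3$ is the geometric genus of a regular irreducible curve in $|nH|$ whose singularities are one ordinary triple point and nodes.
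\end{corollary}

A regular curve $C\in|H|$ satisfies $\dim T^1_C\leq p$. So for $n=1$ the theorem gives a complete answer.

\begin{corollary}\label{primitive}
On a general $(S,H)$ of genus $p\geq3$, there is a regular curve in $|H|$ whose singularities are exactly one ordinary triple point and $d_k$ points of type $A_{k-1}$, for $k\geq2$, if and only if $4+\sum_k(k-1)d_k\leq p$.
\end{corollary}

\begin{remark}
The case $(p,n)=(4,1)$ is excluded in \cite{G}. In this case our limit curve is the one used in \cite[Section 2]{GK2} to obtain hyperplane sections with a point of multiplicity three; their expected number is computed in \cite{CV}. Theorem \ref{main} shows that at least one of them has an ordinary triple point and is a reduced point of its equisingular locus.
\end{remark}

\end{document}
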